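# SHARP SENSITIVITY LIMITS OF A NON-INVASIVE CHARGE DETECTOR FOR QUANTUM CELLULAR AUTOMATA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The output cells of a Quantum Cellular Automaton must be read by detectors that are only weakly coupled to them. We optimize such a detector over all phase-coherent two-terminal conductors of independent electrons, at fixed coupling. The coupling is measured by the number of electrons that the detected charge expels from the conductor. We obtain the exact trade-off between detector resistance and relative resistance step, and the largest exponential rate at which the error of a dc current readout can decrease, at any bias and any positive temperature. Both limits are approached arbitrarily closely by an explicit interferometer. The optimal rate is linear in the coupling, while that of a conventional point contact is quadratic.

## I. Introduction

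In a Quantum Cellular Automata (QCA) circuit [1], the result of a computation is the position of single electrons in a few quantum dots. It can be read from the resistance of a nearby constriction [2], provided that the constriction does not disturb the cell. Iannaccone *et al.* [3] simulated one such layout and found the largest relative resistance step in the tunneling regime. They proposed a working point near 100 kΩ, where the step exceeds 10%.

Later work included the current noise [4,5] and found when the measurement rate equals the dephasing rate, for weak [6,7] and for arbitrary [8] coupling. Interferometric schemes recover the information stored in the scattering phases of a given constriction [8,9]. A speed limit has been estimated for a transistor channel that is assumed to be fully switched by the charge [10]. More recently, transmission profiles have been optimized for parameter estimation [11], and first-order transport responses have been bounded by a Fisher information [12]. These works leave open how good the detector can be when its coupling to the dot is fixed and its structure is free.

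We have solved this problem for coherent conductors with any geometry, number of modes and magnetic field. The model and the tools are described in Section II. The limits are proved, and compared with existing designs, in Section III.

We show that the fastest detector has zero transmission in one of the two charge states. At low bias its resistance in the other state is $11.3\ \mathrm{k}\Omega/\Delta N$, where $\Delta N$ is the number of expelled electrons. A detector with a 10% step is at least 30 times slower at the same coupling, bias and temperature, whatever its resistance.

## II. Calculation

The detector is a tight-binding system of independent electrons, with spin included in the orbital index. A finite central region, with an arbitrary Hermitian Hamiltonian $H_c$, is attached to two periodic leads. The leads have Fermi functions $f_L,f_R$ at temperature $T>0$ and chemical potentials $\mu\pm eV/2$, with $V>0$. We write $f$ for the Fermi function at $\mu$, and set $c=eV/4k_BT$.

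An electron added to the dot produces a repulsive potential $u\ge0$ in the central region, which need not be small. Let $H_s=H_0+su$, so that $s=0$ and $s=1$ are the two charge states.

The detector contributes $\int_0^1ds\,\mathrm{Tr}[uf(H_s)]$ to the addition energy of the dot. This is the change of its grand potential. The derivative with respect to $\mu$ is the number $\Delta N$ of electrons expelled from the detector, and $\bar N$ is the average of $\Delta N$ over the bias window:

$$\Delta N=-\int_0^1\!ds\,\mathrm{Tr}[uf'(H_s)],\qquad \bar N=\frac1{eV}\int_0^1\!ds\,\mathrm{Tr}[u(f_L-f_R)(H_s)].\tag{1}$$

Raising the electrochemical potential of the detector by $eV$ therefore shifts the dot level by $eV\bar N$. We take $\bar N$, which tends to $\Delta N$ at low bias, as the measure of the coupling.

Let $g_s=(E-H_c-su-\Sigma)^{-1}$, where $\Sigma(E)$ is the retarded self-energy of the leads, and define

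$$\xi(E)=-\frac1\pi\int_0^1ds\,\mathrm{Im\,Tr}[u\,g_s(E)]\ge0 .$$

Bound states contribute nonnegative terms to (1). Also, $-f'\le1/4k_BT$ and $f_L-f_R\le\tanh c$. Hence

$$\int\xi\,(-f')\,dE\le\Delta N\le\frac{\mathrm{Tr}\,u}{4k_BT},\qquad \int\xi\,(f_L-f_R)\,dE\le eV\bar N\le\tanh c\;\mathrm{Tr}\,u .\tag{2}$$

We write the transmission eigenvalues, in decreasing order, as $\tau_{n,s}=\sin^2\alpha_{n,s}$ with $0\le\alpha_{n,s}\le\pi/2$. The linear conductances are $G_s=(e^2/h)\int(-f')\sum_n\tau_{n,s}\,dE$. The first step is to bound the changes $\varphi_n=|\alpha_{n,1}-\alpha_{n,0}|$.

**Lemma 1.** *For almost every $E$, $\ \sum_n\varphi_n(E)\le\pi\xi(E)$.*

*Proof.* Write $i(\Sigma-\Sigma^\dagger)=WW^\dagger$, with one column of $W$ for each open channel. Up to $s$-independent unitary transformations within each lead, the scattering matrix is $S=1-iW^\dagger gW$ [13]. It is rational in $s$ and unitary, hence analytic for real $s$. From $\partial_sg=gug$ and $g-g^\dagger=-ig^\dagger WW^\dagger g=-igWW^\dagger g^\dagger$ we obtain

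$$\partial_sS=-iSQ,\qquad Q=W^\dagger g^\dagger ugW\ge0,\qquad \int_0^1\mathrm{Tr}\,Q\,ds=2\pi\xi .$$

Let $P$ project on the left channels and let $\Pi=S^\dagger(1-P)S$. Then $\Pi$ is a projector and $\partial_s\Pi=i[Q,\Pi]$. The $\tau_n$ are the eigenvalues of $P\Pi P$ on the range of $P$. By Rellich's theorem [14] they can be relabeled so that they, and orthonormal eigenvectors $e_n$, are analytic in $s$.

A branch that is identically 0 or 1 has $\partial_s\alpha_n=0$. Any other branch takes these values only at finitely many points of $[0,1]$. Away from those points put

$$e_n'=\frac{(1-P)\Pi e_n}{\sqrt{\tau_n(1-\tau_n)}} .$$

Since $\Pi^2=\Pi$, the vectors $e_n$ and $e_n'$ together form an orthonormal set. Moreover,

$$\partial_s\tau_n=i\langle e_n|[Q,\Pi]|e_n\rangle=-2\sqrt{\tau_n(1-\tau_n)}\;\mathrm{Im}\langle e_n|Q|e_n'\rangle .$$

Because $Q\ge0$, it follows that

$$|\partial_s\alpha_n|\le|\langle e_n|Q|e_n'\rangle|\le\tfrac12\left(\langle e_n|Q|e_n\rangle+\langle e_n'|Q|e_n'\rangle\right).$$

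Thus $\sum_n|\partial_s\alpha_n|\le\frac12\mathrm{Tr}\,Q$. Integration over $s$ gives the bound for the analytic labeling. Sorting both lists cannot increase the sum of absolute differences. ∎

We now include thermal and shot noise. Let $p=f_L(1-f_R)$ and $q=f_R(1-f_L)$. The number of transferred electrons has the long-time cumulant generating function, per unit time [15],

$$\chi_s(\lambda)=\frac1h\int dE\sum_n\ln M_{\alpha_{n,s}}(\lambda),\qquad M_\alpha=1+\sin^2\!\alpha\,[\,p(e^\lambda-1)+q(e^{-\lambda}-1)].$$

The dot is read by comparing the count after a time $t$ with a threshold $xt$. Label the states with the larger and smaller mean current by $+$ and $-$. By the Gärtner–Ellis theorem [16], the two error probabilities have decay rates

$$I_+(x)=\sup_{\lambda\le0}[\lambda x-\chi_+(\lambda)],\qquad I_-(x)=\sup_{\lambda\ge0}[\lambda x-\chi_-(\lambda)].$$

The **readout rate** is $\Gamma=\sup_x\min(I_+,I_-)$, so that the error with the best threshold is $e^{-\Gamma t+o(t)}$.

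Set $A=(\sqrt p-\sqrt q)^2$, $B=4\sqrt{pq}$ and $\theta=c+\lambda/2$. Since $p/q=e^{4c}$, we have $A=B\sinh^2c$ and

$$M_\alpha=1-A+B(\cos^2\!\alpha\,\sinh^2c+\sin^2\!\alpha\,\sinh^2\theta).\tag{3}$$

The Cauchy–Schwarz inequality gives $A+B=(\sqrt p+\sqrt q)^2\le1$. Finally,

$$A=(f_L-f_R)\tanh c\le\tanh^2c,\tag{4}$$

with equality at $E=\mu$.

**Lemma 2.** *Every detector satisfies*

$$\Gamma\le K\equiv-\frac1h\int dE\sum_n\ln(1-A\sin^2\varphi_n).\tag{5}$$

*Equality holds if the transmission vanishes identically in one state.*

*Proof.* Fix an energy and two angles $\alpha,\beta\in[0,\pi/2]$. We claim that for some $x_0\ge0$ and all real $\lambda$,

$$\min(\ln M_\alpha,\ln M_\beta)\ge\ln[1-A\sin^2(\alpha-\beta)]+x_0\lambda .\tag{6}$$

Define

$$\rho=\sqrt{B/(1-A)}\le1,\quad \gamma=\rho\cos\alpha\cos\beta,\quad \eta=\rho\sin\alpha\sin\beta,\quad F=\gamma+\eta\le1,$$

and, for $\theta\ge0$,

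$$y(\theta)=\operatorname{arsinh}(\gamma\sinh c+\eta\sinh\theta),\qquad y_c=y(c)\le c .$$

The Cauchy–Schwarz inequality applied to (3) shows that both $M_\alpha$ and $M_\beta$ are at least $(1-A)\cosh^2y(|\theta|)$. At $\theta=c$ this expression equals $1-A\sin^2(\alpha-\beta)$.

We show that $y$ lies above its tangent at $c$. This is trivial if $\eta=0$. Otherwise, differentiation gives

$$\frac{y''\cosh^3y}{\eta}=(1-\eta^2+\gamma^2\sinh^2c)\sinh\theta+\eta\gamma\sinh c\,(\sinh^2\theta-1).$$

The right side is nondecreasing in $\theta$. At $\theta=c$ it equals $\sinh c\,(1-\eta F+\gamma F\sinh^2c)\ge0$. Thus $y$ is concave on an interval $[0,\theta_0]$ with $\theta_0\le c$, and convex beyond it. It therefore suffices to check the tangent inequality at $\theta=0$.

Concavity of arsinh gives $y(0)\ge(\gamma/F)y_c$. Since $y\coth y$ is increasing and $\sinh y_c=F\sinh c$,

$$y_c-y(0)\le\frac\eta F\,y_c\le\frac\eta F\,\frac{c\tanh y_c}{\tanh c}=c\,y'(c),$$

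as required. Convexity of $\ln\cosh$, together with $|\theta|-c\ge\lambda/2$, now gives (6) with $x_0=y'(c)\tanh y_c$.

Summing (6) over channels and energies yields $\chi_\pm(\lambda)\ge-K+\bar x\lambda$, with the same $\bar x$ for both states. Hence $I_+(x)\le K$ for $x\ge\bar x$, and $I_-(x)\le K$ for $x\le\bar x$. This proves (5).

If one transmission vanishes, then $\chi_-=0$ and $I_-(x)=\infty$ for $x>0$. Taking $\lambda=-2c$ in (3) gives $I_+(x)\ge K-2cx$. Letting $x\downarrow0$ proves equality. ∎

At this point we construct the detectors that will reach the limits. An *arm* with parameter $\nu\in(-1,1)$ is a chain of sites $n=0,1,2,\dots$. Site 0 has energy $\mu-\nu w$, and all other sites have energy $\mu$. The hopping between sites $n-1$ and $n$ is

$$w\sqrt{\frac{n^2-\nu^2}{4n^2-1}}\quad(1\le n\le J),\qquad \frac w2\quad(n>J).\tag{7}$$

For $n\le J$ these are the recurrence coefficients of the orthonormal Jacobi polynomials with weight $(1-x)^\nu(1+x)^{-\nu}$. At energy $E=\mu+w\cos k$, the wave function on these sites is therefore given by those polynomials at $x=\cos k$.

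For fixed $0<k<\pi$, Darboux's formula (Ref. [17], Theorem 8.21.8) states that the polynomials are, up to a factor independent of $n$,

$$\cos\!\left[(n+\tfrac12)k-\tfrac\pi4-\tfrac{\pi\nu}2\right]+O(1/n).$$

The hoppings in (7) differ from $w/2$ by $O(n^{-2})$, so matching at $n=J$ changes this phase only by $O(1/J)$. As $J\to\infty$, the part of the phase that depends on $\nu$ tends to $-\pi\nu/2$ at every energy inside the band.

Take two arms, with parameters $\nu>0$ and $\nu'$. For $n>J$, use the sums and differences of their orbitals, divided by $\sqrt2$, as the left and right leads. The result is a Michelson interferometer attached to two uniform chains. Its transmission is $|r_1-r_2|^2/4$, where $r_1,r_2$ are the reflection amplitudes of the arms.

Let the dot raise site 0 of the first arm by $\delta=2\nu w$, so that $\mathrm{Tr}\,u=\delta$. Because (7) is even in $\nu$, this simply replaces $\nu$ by $-\nu$. Given $0\le b<a\le\pi/2$, choose $\pi\nu=a-b$ and $\pi\nu'=-(a+b)$. Then, for $|E-\mu|<w$ and $J\to\infty$,

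$$\tau_0\to\sin^2a,\qquad \tau_1\to\sin^2b,\qquad \delta=\frac{2w(a-b)}\pi .\tag{8}$$

Outside the band there is no transmission. If $b=0$, the arms are identical when the dot is charged, and $\tau_1=0$ exactly for every $J$.

## III. Results and discussion

We first consider the compromise studied in Ref. [3], between a large resistance step and a detectable current. Let $G_+>G_-$ be the two linear conductances, and let $r=G_+/G_-\in(1,\infty]$.

The function $\psi(x)=\tan x-2x$ vanishes at 0, decreases up to $\pi/4$, and then increases. Its positive zero is $a_*=1.1656$. Hence each $b\in[0,\pi/4)$ has a unique partner $a\in(\pi/4,a_*]$ with $\psi(a)=\psi(b)$, and $a$ decreases as $b$ increases. For each $r$ there is thus exactly one such pair with

$$\tan a-2a=\tan b-2b,\qquad \sin^2a=r\sin^2b ,\tag{9}$$

where $r=\infty$ means $b=0$. We put $\kappa_0=\sin^2a_*/a_*=0.7246$, which is the maximum of $\sin^2x/x$ on $(0,\pi/2]$.

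**Theorem 1.** *Every detector with resistance ratio $r$ satisfies*

$$G_+\le\frac{e^2}h\,\pi\Delta N\,\frac{\sin^2a}{a-b},\tag{10}$$

*with $a,b$ given by (9). The bound is sharp for every $r$ and every $\Delta N$.*

*Proof.* For $r=\infty$, the bound follows from $\sin^2x\le\kappa_0x$, Lemma 1 and (2). For finite $r$, put $\sigma=\sin2a$ and $\Lambda=\sin2a/\sin2b$.

With $\epsilon=\pi/2-2b$ we have $\psi(\pi/2-b)-\psi(b)=2(\tan\epsilon-\epsilon)>0$. Therefore $a<\pi/2-b$ and $\Lambda>1$. Equation (9) also gives

$$\sin^2a-\Lambda\sin^2b=\tfrac\sigma2(\tan a-\tan b)=\sigma(a-b).\tag{11}$$

We claim that for all $\alpha,\beta\in[0,\pi/2]$,

$$\sin^2\alpha-\Lambda\sin^2\beta\le\sigma|\alpha-\beta| .\tag{12}$$

Only $\alpha>\beta$ needs proof. Let $Z_1(x)=\sin^2x-\sigma x$ and $Z_\Lambda(x)=\Lambda\sin^2x-\sigma x$, so that $Z_1\le Z_\Lambda$. We need $Z_1(\alpha)\le Z_\Lambda(\beta)$.

The function $Z_1$ increases on $[\pi/2-a,a]$ and decreases elsewhere. If $\alpha\le\pi/2-a$ or $\beta\ge a$, then $Z_1(\alpha)\le Z_1(\beta)\le Z_\Lambda(\beta)$.

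In the remaining case $Z_1(\alpha)\le Z_1(a)$, and $Z_1(a)=Z_\Lambda(b)$ by (11). On $[0,\pi/2-b]$, which contains $\beta$, the function $Z_\Lambda$ has its minimum at $b$. This proves (12).

Sum (12) over channels and integrate with weight $-f'$. Lemma 1 and (2) give

$$G_+(1-\Lambda/r)\le\frac{e^2}h\,\pi\sigma\Delta N .$$

By (11), $1-\Lambda/r=\sigma(a-b)/\sin^2a$, and (10) follows.

For sharpness, use the interferometer (8) and put $z=w/2k_BT$. As $J\to\infty$, dominated convergence shows that its resistance ratio tends to $r$ and that $G_+\to(e^2/h)\sin^2a\,\tanh z$. By (2), $\Delta N\le(a-b)z/\pi$. The ratio of the two sides of (10) is thus asymptotically at least $\tanh z/z$, which tends to 1 as $w\to0$. Any prescribed $\Delta N$ is obtained with copies in parallel, each having small $w$. ∎

A large step need not require a vanishing current. Even for $r=\infty$, the resistance in the conducting state can be as low as

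$$R_{\rm opt}=\frac{h}{\pi\kappa_0e^2\,\Delta N}=\frac{11.3\ \mathrm{k}\Omega}{\Delta N}.\tag{13}$$

For example, $\Delta N\simeq0.11$ suffices to switch a 100 kΩ detector off completely.

We next optimize the readout rate, with no restriction on the bias. Define

$$\kappa(c)=\max_{0<\varphi\le\pi/2}\frac{-\ln(1-\tanh^2c\,\sin^2\varphi)}{\varphi},$$

and let $\varphi_c$ be a maximizing angle.

**Theorem 2.** *At any bias and any positive temperature, every detector satisfies*

$$\Gamma\le\Gamma_{\max}\equiv\frac{\pi\kappa(c)\coth c}{h}\,eV\bar N\le\frac{\pi\kappa(c)}h\,\mathrm{Tr}\,u .\tag{14}$$

*For every $V$, $T$ and $\bar N$, the supremum of $\Gamma$ over all detectors equals $\Gamma_{\max}$.*

*Proof.* The function $-\ln(1-A\sin^2\varphi)$ is convex in $A$ and vanishes at $A=0$. By (4),

$$-\ln(1-A\sin^2\varphi_n)\le\frac{A}{\tanh^2c}\,\kappa\,\varphi_n=(f_L-f_R)\,\kappa\,\varphi_n\coth c .$$

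Insert this in Lemma 2. Lemma 1 and (2) then give both inequalities in (14).

For sharpness, use (8) with $a=\varphi_c$ and $b=0$. Equality holds in Lemma 2, so dominated convergence gives

$$\lim_{J\to\infty}\Gamma=-\frac1h\int_{\mu-w}^{\mu+w}\ln[1-A(E)\sin^2\varphi_c]\,dE .$$

Since $A(\mu)=\tanh^2c$, this is asymptotic to $2w\kappa\varphi_c/h=\pi\kappa\delta/h$ as $w\to0$. Both inequalities in (14) therefore become equalities in the limit. For parallel copies of this detector, $K$ and $\bar N$ are additive and $\Gamma=K$. Any prescribed $\bar N$ can thus be reached. ∎

As $c\to0$ we have $\kappa\simeq\kappa_0c^2$ and $\varphi_c\to a_*$. As $c\to\infty$ we have $\kappa\simeq4c/\pi$ and $\varphi_c\to\pi/2$. Consequently

$$\Gamma_{\max}=C\,\bar N\,\frac{(eV)^2}{h\,k_BT},\qquad C\to\begin{cases}\pi\kappa_0/4=0.569, & eV\ll k_BT,\\[2pt] 1, & eV\gg k_BT.\end{cases}\tag{15}$$

This gives the design criterion. The detector should conduct in a narrow band centered at $\mu$, and its transmission should vanish in one charge state. In the other state the transmission should be $\sin^2\varphi_c$, which is 0.845 at low bias and tends to 1 at high bias.

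We now compare existing designs with the limit. At low bias, $\chi_s\simeq(k_BTG_s/e^2)(4c\lambda+\lambda^2)$. Equating $I_+$ and $I_-$ gives, to leading order in $V$,

$$\Gamma=\frac{V^2}{4k_BT}\left(\sqrt{G_+}-\sqrt{G_-}\right)^2 .\tag{16}$$

Since $|\sin^2\alpha-\sin^2\beta|\le|\alpha-\beta|$, Lemma 1 implies $G_+-G_-\le\pi(e^2/h)\Delta N$. Together with (15) and (16), this yields

$$\frac{\Gamma}{\Gamma_{\max}}\le\frac1{\kappa_0}\,\frac{\sqrt r-1}{\sqrt r+1}=\frac1{\kappa_0}\tanh\frac{\ln r}4 .\tag{17}$$

For a step of 10%, the size quoted in Ref. [3], the right side is 0.033. This is the factor of 30 stated in the Introduction.

In the usual models of a saddle-point constriction and of a resonant level, the charge shifts the transmission curve rigidly by an energy $\delta$. Because $|f''|\le|f'|/k_BT$, such a shift gives $r\le e^{\delta/k_BT}$. By (17), these detectors reach at most the fraction $\kappa_0^{-1}\tanh(\delta/4k_BT)$ of the low-bias limit, at any working point and for any resonance width. For $\delta=k_BT/10$ this fraction is below 3.5%. With the same $\delta$ and long arms, the interferometer reaches at least $\tanh z/z$, which exceeds 99%.

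A gap also remains at finite bias. Suppose that $\xi(E)\le\xi_m<1/2$ at all energies. In Lemma 2, use $-\ln(1-A\sin^2\varphi)\le A\tan^2\varphi$ and $\varphi_n\le\pi\xi_m$. Since $\kappa\ge\kappa_0\tanh^2c$, we obtain

$$\frac\Gamma{\Gamma_{\max}}\le\frac{\tan^2(\pi\xi_m)}{\kappa_0\,\pi\xi_m}\simeq4.3\,\xi_m\qquad(\xi_m\ll1).$$

For a weakly coupled constriction that is featureless over the transport window, $\xi\simeq\bar N$. Its rate is then $O(\bar N^2)$, even if it is quantum limited in the sense of Refs. [6–8]. The optimum is linear in $\bar N$, so the gain grows without bound as the coupling is reduced.

The linear law does not require an interferometer. Consider a single site of energy $\mu+\varepsilon$, joined by hoppings $w/2\sqrt2$ to two uniform chains with site energy $\mu$ and hopping $w/2$. The total self-energy is $(w/2)e^{-ik}$, so

$$\tau=\frac{\sin^2k}{|e^{ik}-2\varepsilon/w|^2}.$$

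Let the dot raise $\varepsilon$ from $w/6$ to $3w/2$, so that $\delta=4w/3$. Then

$$\tau_0=\frac{9\sin^2k}{10-6\cos k}=9\tau_1,\qquad \int\tau_0\,dE=\left(5-\tfrac83\ln4\right)w=1.303\,w .$$

For $w\ll k_BT$ and low bias, (2) and (16) give $\Gamma/\Gamma_{\max}\ge1.303/(3\pi\kappa_0)>0.19$. This single-mode wire has a ninefold resistance step, and it reaches 19% of the limit however small $\delta$ is. We have not determined the exact optimum within the class of single-mode wires.

The bounds also apply when a QCA cell changes polarization instead of gaining an electron. Each polarization produces a nonnegative potential relative to the empty cell. Applying Lemma 1 to each and using the triangle inequality gives (10) and (14), with the two expelled charges added.

The model leaves out inelastic scattering, electron interactions inside the detector and amplifier noise. The optimal devices require coherence across a narrow miniband, and we have not designed a gate layout for them. Moreover, $\bar N$ measures the electrostatic coupling, and does not describe every form of back-action.

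In conclusion, for a coherent detector read through its dc current, the expelled charge determines both the best compromise between resistance and step size and the fastest possible readout. At weak coupling, tuning a conventional constriction leaves it far below these limits, while shaping the transmission on the energy scale of the coupling approaches them.

## Acknowledgments

Several tools are borrowed. The function $\xi$ is the continuum part of Krein's spectral shift function, and the one-way rotation of $S$ under a perturbation of fixed sign is classical [18]. The matrix $Q$ is the generalized Wigner–Smith matrix used in Refs. [6,7], whose weak-coupling inequalities are the closest precedent for Lemma 1. The use of counting statistics for a strongly coupled detector follows Ref. [8]. At zero temperature, the integrand of (5) is twice the quantum-limited rate per mode found there. Nulling the signal for one hypothesis is the idea of Kennedy's optical receiver [19].
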